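# When does a type obey all the laws of ∞-categories?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic ∞-categories are defined by orthogonality laws, but the Segal and Rezk laws do not imply every law that actual ∞-categories satisfy. Working in simplicial spaces, we classify the types that obey *all* such laws. They are the Rezk complete types that are based Segal complete on both sides and satisfy a locality condition for integral homology. The classification extends to $(m,1)$-categories and yields a trichotomy. The laws of posets, which define Hyland's replete types, and the laws of ordinary categories are finitely axiomatisable. Those of $(2,1)$-categories require infinitely many finite laws. For $m\ge3$, and in particular for ∞-categories, no collection of finite laws suffices.

## I. Introduction

### A. Synthetic spaces and their laws

Synthetic domain theory and synthetic higher category theory both start from an interval $\mathbb I$, and both single out their objects of study by unique extension properties. Riehl and Shulman [1] use two, the Segal law and the Rezk law. In simplicial spaces, the closed types obeying these are exactly the ∞-categories.

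A type variable, however, stands for a type in an arbitrary context, and there these two laws are too weak. Pugh and Sterling [2] introduced a further law, *based Segal completeness*, to identify the Sierpiński cone with the partial map classifier. Bakke, Sterling, Williams and Ye [3] extended this identification from sets to all types, and showed that the new law does not follow from the Segal law. So the usual definition omits a law that is needed merely to compute the result of adjoining an initial object. We ask what else it omits, and whether the list can be completed.

### B. Repleteness beyond sets

Domain theory suggests how to make the question precise. Hyland [4] calls a type *replete* when it obeys every orthogonality law that the interval obeys; see also [5]. Such types are sets, so this notion does not accommodate higher categories.

For $0\le m\le\infty$, we call a type *$m$-replete* when it obeys every law, with arbitrary parameters, that all $(m,1)$-categories obey. The case $m=0$ is Hyland's. The $m$-replete types form the least reflective subuniverse containing the $(m,1)$-categories. They are therefore the strongest notion of synthetic $(m,1)$-category that orthogonality can define without excluding an intended example.

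### C. Outline of this paper

#### 1) A classification of replete types

Our main result, Theorem VI.1, describes the $m$-replete types for every $m$ and in every context. The based Segal law, its dual and the Rezk law account for all laws of ∞-categories with one interval parameter (Corollary III.3). With two parameters a new condition appears: spaces of fillers must be local for homology equivalences. We show that this condition accounts for everything that remains.

#### 2) The limits of finite axiomatisation

Theorem VI.4 determines when laws between finite shapes suffice.

| $m$ | Intended examples | Accessible? | Axiomatisable by finite laws? |
|---|---|---|---|
| $0$ | posets | yes | yes, by five |
| $1$ | categories | yes | yes, by six |
| $2$ | $(2,1)$-categories | yes | yes, but not by finitely many |
| $3,\dots,\infty$ | $(m,1)$-categories | yes | no |

#### 3) Comparison with Pugh and Sterling, and with Bakke et al.

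These authors study the laws governing cones and mapping cylinders, internally and over a general interval. We study all laws, but in the standard model. For that model we decide the accessibility of the replete types, which Table II of [2] tentatively denies. Our subuniverses also retain the properties of the partial map classifier sought in [2] (Corollary VI.2).

#### 4) Comparison with other work

Fiore and Rosolini [6] give internal descriptions of $\omega$-cpos in a sheaf model. Sterling and Ye [7] verify several laws for the interval, including the 1-coskeletality law that we use for $m=0$. The inner families of Buchholtz and Weinberger [8] fill all inner horns over their base, whereas the based Segal laws fill only certain degenerate ones. Horns with a similar degeneracy occur in stratified homotopy theory [9]. Homology localisation and its factorisation systems are due to Bousfield [10], [11].

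## II. Laws in simplicial spaces

> We work in the ∞-topos $s\mathcal S$ of simplicial spaces, with a classical metatheory. Limits, colimits and uniqueness are homotopical. Simplicial sets are regarded as levelwise discrete, and $\mathbb I=\Delta^1$. A type in context $\Gamma$ is a map $X\to\Gamma$. An object $X$ is *local* for $f$ when $\mathrm{Map}(f,X)$ is an equivalence.

### A. Categories and collages

For a space $T$, put
$$\Theta_n(T)=\partial\Delta^n\sqcup_{T\times\partial\Delta^n}(T\times\Delta^n).$$
Its fibre over a simplex of $\Delta^n$ is $T$ if the simplex is surjective, and a point otherwise. Thus $\Theta_n(\emptyset)=\partial\Delta^n$ and $\Theta_n(1)=\Delta^n$.

An *∞-category* is a complete Segal space [12]. Equivalently, it is local for the spine inclusions and for $\mathbb E\to\Delta^0$, where $\mathbb E$ is the walking bi-invertible arrow [1], [8]. It is an *$(m,1)$-category* if its hom spaces are $(m-1)$-truncated. For finite $m$, this is locality for $\Theta_1(S^m)\to\Delta^1$.

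We write $\mathrm{cat}_m$ for the reflection onto $(m,1)$-categories, and $\mathrm{cat}=\mathrm{cat}_\infty$. We write $\tau$ for $(m-1)$-truncation, which is the identity when $m=\infty$. The hom spaces of $\mathrm{cat}_mY$ are obtained by applying $\tau$ to those of $\mathrm{cat}\,Y$. A map inverted by $\mathrm{cat}_m$ is an *$m$-equivalence*. These maps are closed under colimits, two-out-of-three, and products with any simplicial space.

Let $\mathrm{Prof}(C,D)=\mathrm{Fun}(C^{op}\times D,\mathcal S)$. We use three known facts.

- **(F1)** The collage $P\mapsto\mathrm{coll}\,P$ identifies $\mathrm{Prof}(C,D)$ with the ∞-categories over $\Delta^1$ with fibres $C$ and $D$. A functor $\mathrm{coll}\,P\to\mathcal D$ consists of functors $c:C\to\mathcal D$ and $d:D\to\mathcal D$ and a map $P\to\hom_{\mathcal D}(c-,d-)$ [13], [14].
- **(F2)** Fully faithful functors are stable under pushout of ∞-categories [15, Theorem 0.1].
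- **(F3)** For $n\ge2$, the ∞-category $\Delta^n$ is the pushout of $\mathrm{cat}\,\partial\Delta^n\leftarrow\Theta_1(S^{n-2})\to\Delta^1$, attached over the edge $\{0,n\}$. This follows from the description of rigidification by cubes, under which $\partial\Delta^n\subset\Delta^n$ induces the boundary inclusion of an $(n-1)$-cube on $\hom(0,n)$ [16], [17].

### B. Laws and replete types

**Definition II.1.** A *law* is a map $f:A\to B$ over some context $\Gamma$. A type $X$ in context $\Gamma'$ *obeys* $f$ if $X^B\to X^A$ is an equivalence in context $\Gamma\times\Gamma'$. A law is *finite* if $\Gamma$ is a simplex and $A,B$ are compact simplicial spaces.

Write $\mathcal E_n=s\mathcal S/\Delta^n$. Equivalences are detected on simplices. Hence $X$ obeys $f$ exactly when $\gamma'^*X$ is local in $\mathcal E_n$ for the *instance* $\gamma^*f$, for all $\gamma:\Delta^n\to\Gamma$ and $\gamma':\Delta^n\to\Gamma'$.

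In particular, a law is equivalent to the set of its instances. So a law in any context whose instances are finite amounts to a set of finite laws. Instances of finite laws are finite, because a pullback of simplices is a finite simplicial set.

**Definition II.2.** A law is *$m$-valid* if every $(m,1)$-category, as a closed type, obeys it. A type is *$m$-replete* if it obeys every $m$-valid law.

Thus $f$ is $m$-valid exactly when all its instances are $m$-equivalences. If $m\le m'$, then $m$-replete types are $m'$-replete.

The $0$-replete types are Hyland's replete types, because every poset $P$ is obtained from $\mathbb I$ by limits. Indeed, $P$ is a full subposet of a power $R$ of $\mathbb I$. It is the joint equaliser, over $r\in R\setminus P$, of the characteristic maps $R\to\mathbb I$ of $\{x\ge r\}$ and $\{x>r\}$.

### C. Testing laws on faces

For $Y\in\mathcal E_n$, write $Y|_S$ for its restriction to a face $S\subseteq[n]$, and $Y_\partial$ for its restriction to $\partial\Delta^n$. Write $Y^\partial$ for its exponential by $\partial\Delta^n$ in $\mathcal E_n$. Let $W_n$ be the class of maps in $\mathcal E_n$ that are $m$-equivalences over every face, including $[n]$ itself.

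**Lemma II.3.** An $m$-equivalence over $\Delta^n$ remains one after pullback along a surjection $\Delta^q\to\Delta^n$ or a vertex $\Delta^0\to\Delta^n$.

*Proof.* An elementary degeneracy $\Delta^{n+1}\to\Delta^n$ is a retract over $\Delta^n$ of the projection $\Delta^n\times\Delta^1\to\Delta^n$. The pullback of $f$ along it is therefore a retract of $f\times\Delta^1$. Every surjection is a composite of elementary degeneracies.

Pullback to a vertex preserves colimits, so it suffices to consider the generating maps: spine inclusions, $\mathbb E\to\Delta^0$ and $\Theta_1(S^m)\to\Delta^1$, placed over $\Delta^n$. Each fibre of such a map is again such a map, or an equivalence. ∎

**Lemma II.4.** The $m$-valid laws in context $\Delta^n$ are the members of $W_n$. A type over $\Delta^n$ is $m$-replete if and only if it is local for $W_n$. A type in any context is $m$-replete if and only if its restriction to every simplex of the context is.

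*Proof.* For the first claim, factor a simplex as a surjection followed by a face and apply Lemma II.3. For the second, note that composition with $\gamma:\Delta^q\to\Delta^n$ is left adjoint to $\gamma^*$ and carries $W_q$ into $W_n$. The third follows from the description of obedience by instances. ∎

**Corollary II.5.** The $m$-replete types form an accessible reflective subuniverse. It is the least reflective subuniverse containing the $(m,1)$-categories.

*Proof.* The class $W_n$ consists of the maps inverted by $Y\mapsto(\mathrm{cat}_m(Y|_S))_S$, a colimit-preserving functor between presentable ∞-categories. It is therefore generated by a set [16, 5.5.4.16]. The generators for all $n$ form a single family of maps over a coproduct of simplices. Its local types are the $m$-replete types, and they form an accessible reflective subuniverse [18].

Suppose another reflective subuniverse contains the $(m,1)$-categories. Each of its units $X\to RX$ is then an $m$-valid law. An $m$-replete $X$ obeys this law, so it is a retract of $RX$. ∎

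**Lemma II.6.** For $n\le1$, a type $X$ over $\Delta^n$ is $m$-replete if and only if its total space is an $(m,1)$-category.

*Proof.* A functor between $(m,1)$-categories is right orthogonal to all $m$-equivalences, which proves sufficiency. Conversely, $X\to\mathrm{cat}_mX$ belongs to $W_n$ by Lemma II.3. So an $m$-replete $X$ is a retract of $\mathrm{cat}_mX$. ∎

For $Z$ over $\partial\Delta^n$, let $\mathcal E_Z$ be the ∞-category of objects $Y\in\mathcal E_n$ equipped with an identification $Y_\partial\simeq Z$.

**Lemma II.7.** Let $X\in\mathcal E_n$ and $Z=X_\partial$. Then $X$ is $m$-replete if and only if its restrictions to proper faces are $m$-replete and $X$ is local in $\mathcal E_Z$ for the $m$-equivalences of $\mathcal E_Z$.

*Proof.* An $m$-equivalence of $\mathcal E_Z$ lies in $W_n$, and $\mathrm{Map}_{\mathcal E_Z}(Y,X)$ is a fibre of $\mathrm{Map}_{\mathcal E_n}(Y,X)\to\mathrm{Map}_{\mathcal E_n}(Z,Z)$. This proves necessity.

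For sufficiency, factor a map $f:A\to B$ of $W_n$ as
$$A\longrightarrow A'=A\sqcup_{A_\partial}B_\partial\xrightarrow{\ g\ }B.$$
The map $f_\partial$ is the colimit of the maps $f|_S$ over the proper faces. So the first factor is an $m$-equivalence for which $X$ is local. It follows that $g$ is an $m$-equivalence, and it is invertible over the boundary.

The map $\mathrm{Map}(g,X)$ lies over $\mathrm{Map}(B_\partial,Z)$. Its fibre at $\psi$ is $\mathrm{Map}_{\mathcal E_Z}(g_\psi,X)$, where $g_\psi$ is obtained from $g$ by pushing out along $\psi$. Since $g_\psi$ is an $m$-equivalence of $\mathcal E_Z$, each fibre is an equivalence. ∎

## III. Based Segal completeness on both sides

The *based Segal law* of [2] is $\Lambda^2_1\to\Delta^2$, placed over $\mathbb I$ by the map with vertex values $(0,1,1)$. The *dual* law uses $(0,0,1)$. Both are invertible over the two vertices, so they are $\infty$-valid by Lemma II.4. We call a type *bi-based Segal* if it obeys both. It is *Rezk complete* if it obeys $\mathbb E\to\Delta^0$.

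### A. Vertical horns

A horn inclusion $\Lambda^N_k\to\Delta^N$, placed over $\Delta^n$ by a map $p$, is *vertical* if $p(k)=p(k+1)$ or $p(k)=p(k-1)$.

**Lemma III.1.** A type is bi-based Segal if and only if its restriction to every simplex is local for the vertical inner horns.

*Proof.* By duality, it suffices to match the based Segal law with the inner horns having $p(k)=p(k+1)$.

Suppose $X$ obeys the law. We adapt Joyal's retract argument [16, 2.3.2.1]. After restricting $X$, we may assume that $p:\Delta^N\to\Delta^{N-1}$ identifies only $k$ and $k+1$. Let $\chi:\Delta^{N-1}\to\mathbb I$ classify $\{j\ge k\}$. Then $X$ is local for the pushout product, over $\Delta^{N-1}$, of our horn with $\chi^*(\Lambda^2_1\to\Delta^2)$.

The codomain of this pushout product is the nerve of the poset
$$\{(j,0):j<k\}\cup\{(j,e):j\ge k,\ e\in\{1,2\}\}\subseteq[N]\times[2].$$
Its domain consists of the chains whose first coordinates omit some $l\ne k$, or whose second coordinates omit $0$ or omit $2$.

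Define $\rho(j,e)=j$, except that $\rho(k+1,1)=k$. This map is monotone and lies over $\Delta^{N-1}$. It has a section sending $j$ to $(j,0)$ for $j<k$, and to $(j,2)$ otherwise. The images under $\rho$ of the three kinds of chain omit $l$, $0$ and $k+1$ respectively, so they lie in $\Lambda^N_k$. Hence our horn is a retract of the pushout product.

Conversely, let $\chi:\Delta^n\to\mathbb I$ have fibres $F$ and $G$. The corresponding instance of the law is the pushout join of $\emptyset\to F$ with $G\times\{0\}\to G\times\Delta^1$. The usual prism filtration builds the latter from horns $\Lambda^b_i\to\Delta^b$, with $i<b$, whose vertices $i$ and $i+1$ lie over the same vertex of $G$. The pushout join of $\partial\Delta^a\to\Delta^a$ with such a horn is $\Lambda^{a+b+1}_{a+1+i}\to\Delta^{a+b+1}$, an inner horn of the required kind. ∎

**Lemma III.2.** Let $K\subseteq\Delta^N$ be a subcomplex over $\Delta^n$ containing a vertex $v$. Suppose that, for each face $F$ not containing $v$:

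1. $F\in K$ if and only if $F\cup\{v\}\in K$;
2. if $F\notin K$, then $F$ has a vertex below $v$, a vertex above $v$, and a vertex in the same fibre as $v$.

Then every bi-based Segal type over $\Delta^n$ is local for $K\to\Delta^N$.

*Proof.* Attach the missing faces $F\cup\{v\}$ in order of increasing dimension. Each is attached along its horn at $v$, which is inner and vertical. ∎

### B. Laws with one parameter

**Corollary III.3.** A type obeys all $\infty$-valid laws in context $\mathbb I$ if and only if it is bi-based Segal and Rezk complete. Over $\mathbb I$, such types are exactly the collages of profunctors between ∞-categories.

*Proof.* Every inner horn over $\Delta^1$ is vertical. So a bi-based Segal type over $\Delta^1$ has a Segal total space. If the type is Rezk complete, so is the total space, since every map $\mathbb E\to\Delta^1$ is constant. With Lemma II.6 and (F1), this proves the second claim.

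For the first, necessity is clear. Let $X\in\mathcal E_n$ obey the three laws, let $f$ be $\infty$-valid over $\mathbb I$, and let $\gamma:\Delta^n\to\mathbb I$. Dependent products preserve obedience to laws. Hence $\gamma_*X$ is an ∞-category over $\Delta^1$, and is local for $f$. By adjunction, $X$ is local for $\gamma^*f$. ∎

## IV. The interior of a simplex

Fix $n\ge2$ and an object $Z$ over $\partial\Delta^n$ whose fibres $C=Z|_0$ and $D=Z|_n$ are ∞-categories. We now translate the last condition of Lemma II.7 into a statement about profunctors.

### A. The profunctor of fillers

The surjective simplices of $\Delta^n$ are the joins
$$\Delta[a]=\Delta^{a_0}\star\dots\star\Delta^{a_n},\qquad a=(a_0,\dots,a_n).$$
Restricting $Y\in\mathcal E_n$ to these gives an $(n+1)$-fold simplicial space $Y^\circ$, its *interior*.

The remaining simplices form a sieve. Consequently $\mathcal E_Z$ has terminal object $Z^\partial$, and $Y\mapsto Y^\circ$ identifies $\mathcal E_Z$ with the multisimplicial spaces over $(Z^\partial)^\circ$. This is a presheaf ∞-category, whose representables are
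$$Y_\varphi=Z\sqcup_{\Delta[a]_\partial}\Delta[a],\qquad\varphi:\Delta[a]_\partial\to Z.$$

For $P\in\mathrm{Prof}(C,D)$, define
$$(NP)_a=\mathrm{Map}_{\Delta^1}(\Delta^{a_0}\star\Delta^{a_n},\mathrm{coll}\,P).$$
This is constant in the *middle* variables $a_1,\dots,a_{n-1}$. It lies over $C_{a_0}\times D_{a_n}$, with fibre $P(c(a_0),d(0))$ at $(c,d)$. The functor $N$, valued in multisimplicial spaces over this product, is fully faithful by (F1).

Its left adjoint sends $Y^\circ$ to a profunctor $M_Y$, which we call the *profunctor of fillers*. If $\varphi$ restricts to $c$ and $d$ on the two end blocks, then
$$M_{Y_\varphi}=C(-,c(a_0))\times D(d(0),-).$$
Put $Q=M_{Z^\partial}$, the *profunctor of boundaries*. We obtain a colimit-preserving functor
$$M:\mathcal E_Z\to\mathrm{Prof}(C,D)/Q.$$
When $C=D=\Delta^0$, the space $M_Y$ is simply the realisation $|Y^\circ|$.

### B. Fillers attach cells to hom spaces

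By Lemma II.3, for $Y\in\mathcal E_Z$ the ∞-category $\mathrm{cat}\,Y$ has fibres $C$ and $D$ over $0$ and $n$. Let $H_Y\in\mathrm{Prof}(C,D)$ be its hom profunctor between them.

**Lemma IV.1.** There is a map $\alpha:S^{n-2}\times Q\to H_Z$ with the following property. For $P$ over $Q$, put
$$h(P)=H_Z\sqcup_{S^{n-2}\times P}P.$$
Then, naturally in $Y\in\mathcal E_Z$,
$$\mathrm{cat}\,Y\simeq\mathrm{cat}\,Z\sqcup_{\mathrm{coll}\,H_Z}\mathrm{coll}\,h(M_Y),\qquad H_Y\simeq h(M_Y),$$
where the first pushout is taken in ∞-categories. A map $u$ of $\mathcal E_Z$ is an $m$-equivalence if and only if $\tau h(M_u)$ is an equivalence.

*Proof.* Pullback along $\Delta[a]\to\Delta^n$ preserves colimits of simplicial spaces, ∞-categories and, by Lemma II.3, $\infty$-equivalences. So (F3) gives a pushout of ∞-categories, natural in $a$:
$$\Delta[a]\simeq\mathrm{cat}(\Delta[a]_\partial)\sqcup_{\mathrm{coll}\,S^{n-2}}\mathrm{coll}\,1.$$
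Here $S^{n-2}$ and $1$ are constant profunctors between $\Delta^{a_0}$ and $\Delta^{a_n}$.

Given $\varphi$, fact (F1) turns the composite $\mathrm{coll}\,S^{n-2}\to\mathrm{cat}\,Z$ into a map
$$\alpha_\varphi:S^{n-2}\times M_{Y_\varphi}\to H_Z.$$
These maps are natural in $(a,\varphi)$. Let $\alpha$ be their colimit.

By the displayed pushout, extending a functor $\mathrm{cat}\,Z\to\mathcal D$ to $Y_\varphi$ is the same as extending $H_Z\to\hom_{\mathcal D}$ to $h(M_{Y_\varphi})$. This proves the formula for $\mathrm{cat}\,Y$, naturally on representables. Both sides preserve colimits as functors from $\mathcal E_Z$ to ∞-categories under $\mathrm{cat}\,Z$, so the formula holds in general.

The functor $\mathrm{coll}\,H_Z\to\mathrm{cat}\,Z$ is fully faithful. By (F2), so is $\mathrm{coll}\,h(M_Y)\to\mathrm{cat}\,Y$, which identifies $H_Y$.

Finally, an $m$-equivalence induces equivalences on truncated hom spaces. Conversely, if $\mathcal D$ is an $(m,1)$-category, the space of extensions of $Z\to\mathcal D$ to $Y$ depends only on $\tau h(M_Y)$ under $H_Z$. ∎

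### C. Maps into a bi-based Segal type

**Lemma IV.2.** Suppose $X\in\mathcal E_Z$ is bi-based Segal.

1. $M_X(x,z)$ is the realisation, in the middle variables, of the fibre of $X^\circ_{(0,a_1,\dots,a_{n-1},0)}$ over $(x,z)$. The same formula for $X^\partial=Z^\partial$ computes $Q$.
2. For every $Y\in\mathcal E_Z$ we have $\mathrm{Map}_{\mathcal E_Z}(Y,X)\simeq\mathrm{Map}_{/Q}(M_Y,M_X)$.
3. Every map of profunctors over $Q$ has the form $M_u$.

*Proof.* Let $v$ be the last vertex of the first block of $\Delta[a]$, and let $\Delta[b]$ be the face obtained by shrinking that block to $v$. Lemma III.2 applies to $\Delta^{a_0}\cup\Delta[b]$. Together with its dual, it gives
$$X^\circ_a\simeq C_{a_0}\times_{C_0}X^\circ_{(0,a_1,\dots,a_{n-1},0)}\times_{D_0}D_{a_n}.$$
Colimits of spaces are universal, so this formula persists after realising the middle variables. It then expresses the Segal condition for a simplicial space over $\Delta^1$ with fibres $C$ and $D$. By (F1), the middle realisation of $X^\circ$ lies in the image of $N$, and hence is $NM_X$. The exponential $X^\partial$ is also bi-based Segal, so (1) follows.

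Next let $v$ be any vertex of a middle block, and shrink that block to $v$ to obtain $\Delta[b]$. The faces missing from $\Delta[a]_\partial\cup\Delta[b]$ are those that meet every block and contain a vertex other than $v$ in the block of $v$. Lemma III.2 therefore gives
$$X^\circ_a\simeq(X^\partial)^\circ_a\times_{(X^\partial)^\circ_b}X^\circ_b.$$
Since $v$ was arbitrary, $X^\circ\to(X^\partial)^\circ$ is a cartesian transformation in the middle variables. Descent for colimits of spaces [16, 6.1.3.9] yields
$$X^\circ\simeq(X^\partial)^\circ\times_{NQ}NM_X.$$
Now (2) follows by adjunction.

For (3), send $P\to Q$ to the object of $\mathcal E_Z$ with interior $(X^\partial)^\circ\times_{NQ}NP$. By universality of colimits, its middle realisation is $NP$, naturally in $P$. ∎

## V. Homological completeness

The functor $h$ attaches a family of $(n-1)$-cells indexed by $P$. Like suspension, it can invert a map that is not an equivalence. This is how homology enters.

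### A. Closed maps of spaces

**Definition V.1.** For $r\in\mathbb Z\cup\{\infty\}$, let $\mathcal H_r$ consist of the maps of spaces $u$ whose relative integral homology $H_j(u)$ vanishes for all $j<r$. A map is *$r$-closed* if it is right orthogonal to $\mathcal H_r$.

The relative chain functor preserves colimits. Hence $\mathcal H_r$ is accessible and closed under colimits in the arrow category. It is also closed under composition and cobase change. It is therefore the left class of a factorisation system [16, 5.5.5.7], which extends pointwise to diagrams of spaces.

For $r\le0$, the $r$-closed maps are the equivalences. For $r=1$ they are the embeddings. For $r=\infty$ we obtain Bousfield's factorisation system for integral homology equivalences.

### B. The completeness condition

Keep the notation of §IV, and put $r=m-n+1$. For a pointwise $(m-1)$-truncated profunctor $\Pi$ under $H_Z$, use $\alpha$ to form
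$$Q_\Pi=Q\times_{\Pi^{S^{n-2}}}\Pi.$$
By the definition of $h$,
$$\mathrm{Map}_{/Q}(P,Q_\Pi)\simeq\mathrm{Map}_{H_Z/}(h(P),\Pi).\tag{1}$$
So if $P$ lies over $Q_\Pi$, then both $P$ and $h(P)$ lie over $\Pi$. A subscript $e$ denotes the fibre over a point $e\in\Pi(x,z)$.

**Lemma V.2.** Let $u:P\to P'$ lie over $Q_\Pi$. Then $h(u)_e$ is a cobase change of the pushout product of $S^{n-2}\to1$ with $u_e$. In particular,
$$H_j(h(u)_e)\cong H_{j-n+1}(u_e).$$
If $\tau h(u)$ is an equivalence, then every $u_e$ lies in $\mathcal H_r$.

*Proof.* Taking fibres preserves pushouts, so
$$h(P)_e=(H_Z)_e\sqcup_{S^{n-2}\times P_e}P_e.$$
This gives the first claim, and excision gives the homology formula.

As $\Pi$ is $(m-1)$-truncated, $\tau$ commutes with taking fibres over $\Pi$. So if $\tau h(u)$ is an equivalence, then so is $\tau(h(u)_e)$. Hence $H_j(h(u)_e)=0$ for $j<m$, which says that $u_e\in\mathcal H_r$. ∎

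**Definition V.3.** Let $X\in\mathcal E_Z$ be bi-based Segal. Put $\Pi=\tau H_X$ and $Q^+=Q_\Pi$. Let
$$\kappa:M_X\to Q^+$$
correspond under (1) to the truncation map $h(M_X)\simeq H_X\to\Pi$. We call $X$ *homologically $m$-complete* if $\kappa_e$ is $(m-n+1)$-closed for all $x\in C$, $z\in D$ and $e\in\Pi(x,z)$.

Here $e$ is an arrow of $\mathrm{cat}_mX$. The domain of $\kappa_e$ describes simplices of $X$ with composite $e$. Its codomain describes boundaries in $X$ equipped with a filler in $\mathrm{cat}_mX$ with composite $e$.

**Lemma V.4.** Such an $X$ is homologically $m$-complete if and only if $M_X$ is local, over $Q$, for all maps inverted by $\tau h$.

*Proof.* Let $\mathcal W$ be this class of maps. By (1), $Q^+$ is local for $\mathcal W$. So $M_X$ is local if and only if $\kappa$ is right orthogonal to $\mathcal W$ over $Q$. We identify profunctors over $\Pi$ with diagrams of spaces on the category of elements of $\Pi$.

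Suppose every $\kappa_e$ is $r$-closed. In a lifting problem against $\kappa$, a map $u\in\mathcal W$ lies over $Q^+$. By Lemma V.2 it is pointwise in $\mathcal H_r$, so the problem has a unique solution.

Conversely, suppose $M_X$ is local. Factor $\kappa$ pointwise over $\Pi$ as
$$M_X\xrightarrow{\ u\ }P\xrightarrow{\ v\ }Q^+,$$
with each $u_e$ in $\mathcal H_r$ and each $v_e$ an $r$-closed map. We claim that $u\in\mathcal W$.

The space $h(M_X)_e$ is a fibre of a truncation map, so it is $(m-1)$-connected; for $m=\infty$, read "contractible". It suffices to prove the same of $h(P)_e$, since then $\tau h(P)\simeq\Pi$.

By Lemma V.2, $H_j(h(u)_e)=0$ for $j<m$. Thus $h(P)_e$ is nonempty and has no reduced homology below degree $m$. This is enough when $m\le1$. When $m\ge2$, the Hurewicz theorem reduces us to showing that $h(P)_e$ is simply connected.

A relative $i$-cell of $u_e$ contributes a relative $(i+n-1)$-cell to $h(u)_e$. If $n\ge3$, all these cells have dimension at least two. If $n=2$, then $r=m-1\ge1$, so $u_e$ is surjective on components and needs no relative $0$-cells. In either case $h(P)_e$ is obtained from a simply connected space by attaching cells of dimension at least two. This proves the claim.

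Lifting $u$ against $\kappa$ now exhibits $\kappa$ as a retract of $v$ over $Q^+$. Hence every $\kappa_e$ is $r$-closed. ∎

## VI. Main results on repleteness

### A. The classification

**Theorem VI.1 (Main result).** Let $0\le m\le\infty$. A type $X$ in context $\Gamma$ is $m$-replete if and only if:

1. $X$ is bi-based Segal;
2. its restriction along each $\Delta^1\to\Gamma$ has an $(m,1)$-category as total space;
3. its restriction along each $\Delta^n\to\Gamma$, for $n\ge2$, is homologically $m$-complete.

For $m=\infty$, condition (2) can be replaced by Rezk completeness. If $\Gamma$ is a simplex of positive dimension, it suffices to test (2) and (3) on its faces.

*Proof.* Condition (1) is necessary because both based Segal laws are valid, and (2) is necessary by Lemma II.6. Assume both.

By Lemma II.4, we may test repleteness on simplices. Restrictions to vertices and edges are $m$-replete by Lemma II.6. Consider a restriction $X'$ to $\Delta^n$, where $n\ge2$.

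By Lemmas IV.1 and IV.2, $X'$ is local for the $m$-equivalences of $\mathcal E_{X'_\partial}$ exactly when $M_{X'}$ is local for the maps inverted by $\tau h$. By Lemma V.4, this is homological $m$-completeness. Lemma II.7 therefore says that $X'$ is $m$-replete exactly when it is homologically $m$-complete and its proper faces are $m$-replete. Induction on $n$ proves the equivalence and the statement about faces.

The statement for $m=\infty$ follows from Corollary III.3. ∎

Recall the partial map classifier $L(X)=\sum_{i:\mathbb I}X^{(i=1)}$ and the comparison map $X_\bot\to L(X)$ from the Sierpiński cone [2].

**Corollary VI.2.** If $X$ is $m$-replete, then so is $L(X)$, and $L(X)$ is the Sierpiński cone of $X$ among $m$-replete types.

*Proof.* Let $f:A\to B$ be in $W_n$ and let $\chi:B\to\mathbb I$. Over each face of $\Delta^n$, apply Lemma II.3 to the vertex $1$ of $\mathbb I$. This shows that the restriction of $f$ to $\chi^{-1}(1)$ lies in $W_n$. Thus $m$-valid laws are stable under pullback along open embeddings. Since $\mathbb I$ is $m$-replete, Fiore's lemma in [2] shows that $L(X)$ is $m$-replete.

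Finally, based Segal types in simplicial spaces obey every comparison map $X_\bot\to L(X)$, by [3]. ∎

**Example VI.3.** For every space $T$, the type $\Theta_2(T)$ in context $\Delta^2$ is bi-based Segal and Rezk complete. It is $\infty$-replete if and only if $T$ is local for integral homology equivalences.

Indeed, $\mathrm{Map}_{\Delta^2}(Y,\Theta_2(T))\simeq\mathrm{Map}(|Y^\circ|,T)$. The interior of a vertical horn inclusion is either a map of empty objects or an external pushout product with a horn inclusion as one factor. Its realisation is an equivalence. So $\Theta_2(T)$ is local for all vertical horns, including the outer ones. It is therefore bi-based Segal, and it is $\mathbb I$-null by the prism filtration. An $\mathbb I$-null type is Rezk complete [1].

For $Z=\partial\Delta^2$ we have $Q=1$, and $h$ is unreduced suspension, which inverts exactly the homology equivalences. Lemmas II.7 and IV.1 now give the second assertion.

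In particular, let $T$ be a finite acyclic complex that is not contractible. Then $\Theta_2(T)\to\Delta^2$ is a finite $\infty$-valid law, and $\Theta_2(T)$ does not obey it. So Corollary III.3 fails for two parameters.

### B. When do finite laws suffice?

**Theorem VI.4.** The $m$-replete types are axiomatised:

1. by finitely many finite laws, if $m\le1$;
2. by a set of finite laws, but by no finite set of them, if $m=2$;
3. by no collection of finite laws, if $3\le m\le\infty$.

For $m=0$, the two based Segal laws, the Rezk law, and the following two laws suffice:
$$\Theta_{m+1}(S^0)\to\Delta^{m+1},\qquad\partial\Delta^{m+2}\to\Delta^{m+2}.\tag{2}$$
Each is taken with its codomain as context.

For $m=1$, we use the corresponding five laws and add a *zigzag law* over $\Delta^2$. Its domain has vertices $x$ over $0$, $y_1,y_2$ over $1$, and $z$ over $2$. It has paths $p_i:x\to y_i\to z$, edges $g_1,g_2:x\to z$, and triangles with boundaries $(p_1,g_1)$, $(p_2,g_1)$ and $(p_2,g_2)$. Its codomain has one more triangle, with boundary $(p_1,g_2)$.

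We prove parts (1) and (3) here, and part (2) in the appendix.

*Proof of part (1).* The laws (2) are invertible over the boundary, and each changes a single hom space from $S^m$ to a point. So they are $m$-valid. The zigzag law is invertible over the boundary too, and it is $1$-valid because in an ordinary category its first three triangles force the fourth to commute.

Suppose $X$ obeys the listed laws. Its restriction to an edge is an ∞-category, by Corollary III.3. The first law in (2) makes fillers of $\partial\Delta^{m+1}$ unique when they exist, so this restriction is an $(m,1)$-category.

Next restrict $X$ to $\Delta^n$, where $n\ge m+2$. Choose a surjection $\Delta^n\to\Delta^{m+2}$, and let $U\subseteq\partial\Delta^n$ be the preimage of the boundary. The second law gives $X\simeq X^U$, whence $X^\partial\simeq X^U\simeq X$. So $X$ is terminal in $\mathcal E_{X_\partial}$, and the last condition of Lemma II.7 holds.

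Only $m=1$, $n=2$ remains. There $r=0$, and we must show that $M_X\simeq Q^+$. The map $M_X\to Q$ is an embedding by the first law in (2), and $Q^+\to Q$ is an embedding because $\Pi$ is set-valued.

By Lemma IV.2, $\pi_0Q(x,z)=P\times R$. Here $R$ is the set of edges from $x$ to $z$, and $P$ is the set of composable pairs $x\to y\to z$ modulo sliding arrows of the middle fibre. Thus $M_X$ determines a relation between $P$ and $R$. Moreover $\pi_0H_Z(x,z)=P\sqcup R$, and by Lemma IV.1, $\Pi(x,z)$ is its quotient by this relation.

So $Q^+$ consists of the pairs joined by a zigzag of related elements. The zigzag law shortens any such zigzag to a single step. Hence $M_X\simeq Q^+$. ∎

*Proof of part (3).* Obedience to a finite law is preserved by filtered colimits in $\mathcal E_2$, since all its instances are maps between compact objects. It therefore suffices to find a filtered colimit of $3$-replete types that is not $\infty$-replete.

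For a map of spaces $T\to A$, define $\Psi(T\to A)\in\mathcal E_2$ as follows. Its fibre over a simplex is $T$ if the simplex is surjective, $A$ if its image is $\{0,2\}$, and a point otherwise. Let $Z$ be its boundary. Then $(Z^\partial)^\circ$ is constant at $Q=A$, and
$$\mathrm{Map}_{\mathcal E_Z}(Y,\Psi(T\to A))\simeq\mathrm{Map}_{/A}(|Y^\circ|,T).$$
Also $H_Z=1\sqcup A$, and the two components of $\alpha$ are the constant map and the identity. Hence $h(T)$ is the mapping cone of $T\to A$.

For a group $G$, put
$$X_G=\Psi(BG\sqcup1\to BG),$$
using the identity and the base point.

*If $G$ is solvable, then $X_G$ is $3$-replete.* Its proper faces are $(2,1)$-categories. Let $u$ be a $3$-equivalence of $\mathcal E_Z$. Lemma IV.1 and Lemma V.2, with $\Pi=1$, give $|u^\circ|\in\mathcal H_2$. By Lemma II.7, it suffices to show that $BG\sqcup1\to BG$ is $2$-closed.

A map in $\mathcal H_2$ is bijective on components and surjective on $H_1$. So we need only lift such a map $U\to V$, between connected spaces, against $1\to BG$. In a lifting problem, let $J$ be the image of $\pi_1V\to G$. The map $H_1U\to J^{ab}$ is both surjective and zero. Thus $J$ is perfect, and hence trivial. Nullhomotopies of $V\to BG$ and of $U\to BG$ then form $G$-torsors, and restriction is a bijection between them. So the lift exists uniquely.

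*If $G$ is perfect and nontrivial, then $X_G$ is not $\infty$-replete.* Let $A$ be the fibre of the plus construction $BG\to BG^+$. It is a pointed acyclic space, and $\pi_1A\to G$ is surjective [19]. Consider the law
$$\Psi(A\sqcup1\to A)\longrightarrow\Psi(A\sqcup A\to A).\tag{3}$$
On mapping cones it induces the unreduced suspension of the homology equivalence $1\sqcup1\to1\sqcup A$. By Lemma IV.1, it is $\infty$-valid.

The map $A\to BG$ sends the domain of (3) into $X_G$. An extension would send the base point of the second summand $A$ to the summand $1$. As $A$ is connected, it would give a nullhomotopy of $A\to BG$, which is impossible.

Finally, let $G$ be the group of upper unitriangular integer matrices indexed by $\mathbb Q$ with finitely many nonzero off-diagonal entries, following McLain [20]. It is a directed union of nilpotent groups $G_i$. It is perfect, because its elementary generators satisfy $e_{ps}=[e_{pq},e_{qs}]$ for $p<q<s$. Then $X_G=\mathrm{colim}_iX_{G_i}$ is the required filtered colimit. ∎

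## VII. Conclusions and future work

In simplicial spaces, the laws of ∞-categories consist of the two based Segal laws, the Rezk law and homological completeness. The first three give a finite definition that captures every law with one interval parameter. No definition by finite shapes captures them all: the single law (3) does not follow even from the totality of valid finite laws. It therefore cannot be derived from them in any type theory that is sound for simplicial spaces.

Our classification is semantic, and homological completeness is formulated externally. It would be useful to have an equally explicit formulation inside type theory. We also leave open the corresponding classification in sheaf models of synthetic domain theory, where contexts include infinite chains.

## Appendix: Omitted proofs

We prove the two assertions of Theorem VI.4(2). Throughout, $m=2$.

### A. Finite laws suffice

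Suppose $X$ obeys every finite $2$-valid law. These include the based Segal laws, the Rezk law and $\Theta_1(S^2)\to\Delta^1$. So conditions (1) and (2) of Theorem VI.1 hold.

Restrict $X$ to $\Delta^n$, where $n\ge2$. Since $r=3-n$, we must show that $\kappa$ is an embedding for $n=2$ and an equivalence for $n\ge3$.

Every point of $Q(x,z)$ is represented by a boundary $\varphi:\partial\Delta^n\to X$. By Lemmas IV.1 and IV.2, the fibre of $\kappa$ over this point is the map $F\to F^+$ from fillers of $\varphi$ in $X$ to fillers in $\mathrm{cat}_2X$. It suffices to solve all lifting problems of $S^{j-1}\to D^j$ against this map, for $j\ge0$ with $n+j\ge3$.

Put $U=\Theta_n(S^{j-1})$, where $S^{-1}=\emptyset$. Such a problem is a map $U\to X$ together with an extension to $\Delta^n$ in $\mathrm{cat}_2X$. By Lemma IV.1, extending a map $U\to\mathcal D$ to $\Delta^n$ amounts to contracting a sphere of dimension $n+j-2\ge1$ in a hom space of $\mathcal D$. In a $(2,1)$-category, such an extension is unique if it exists.

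Write $X$ as a filtered colimit of compact objects $Y\in\mathcal E_n$ under $U$. The $(2,1)$-categories are closed under filtered colimits of simplicial spaces, so $U\to\mathrm{cat}_2Y$ extends to $\Delta^n$ for some $Y$. By the uniqueness just noted,
$$Y\longrightarrow Y\sqcup_U\Delta^n$$
is a $2$-equivalence. It is invertible over the boundary, so it is a finite $2$-valid law.

As $X$ obeys this law, $U\to X$ extends to $\Delta^n$. Uniqueness in $\mathrm{cat}_2X$ makes the extension compatible with the given one. This solves the lifting problem. ∎

### B. Finitely many do not suffice

The edges $03,13,12,02$ of $\Delta^3$, its four triangles and its interior have the incidence pattern of a square. A *coloured square complex* $K$ is a square complex with a map to this square that is an isomorphism on each cell.

Let $K_S$ be the set of cells of colour $S$, and put $K_S=1$ for the remaining faces $S$ of $\Delta^3$. Define a simplicial set $X(K)$ over $\Delta^3$ whose fibre over a simplex $\sigma$ is $K_{\mathrm{im}\,\sigma}$. A *coloured cycle* is a lift to $K$ of the boundary of the square.

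**Claim.** *$X(K)$ is $2$-replete if and only if every nullhomotopic coloured cycle bounds exactly one square.*

Given $p:\Delta^N\to\Delta^3$, a map from a subcomplex of $\Delta^N$ to $X(K)$ is a compatible choice of elements of $K_{p(F)}$ for its faces $F$. On a horn with $p(k)=p(k+1)$, this choice is freely determined by its value on the face omitting $k+1$. To see this, compare $F$, $F\cup\{k\}$ and $(F\cup\{k\})\setminus\{k+1\}$. The dual case is the same, so $X(K)$ is bi-based Segal. Its restrictions to edges are ordinary categories.

Over a triangle, $H_X$ is a graph and $M_X$ is its set of edges. The map $\kappa$ sends an edge to its homotopy class relative to its endpoints, so it is injective.

Over $\Delta^3$, the set $M_X$ consists of the squares, and $Q$ consists of the coloured cycles. The cubical description of rigidification [17] identifies $H_Z$ with the $1$-skeleton of $K$ and $\alpha$ with the tautological family of cycles. Thus $H_X\simeq K$, and $Q^+$ is the set of nullhomotopic coloured cycles. Theorem VI.1 proves the claim.

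Next, obedience of $X(K)$ to a finite law $f$ in context $\Delta^n$ is a first-order property of $K$. Indeed, $X(K)$ is $4$-coskeletal, because two faces mapping bijectively onto the same $S$ are connected through faces with at most five vertices and image $S$. Coskeletal simplicial sets form a subtopos. So the source and target of $X(K)^f$, formed over $\Delta^n\times\Delta^3$, are also $4$-coskeletal.

It therefore suffices to test the finitely many instances of dimension at most four. Since $X(K)$ is levelwise discrete, each of these is a unique extension condition along a map of finite simplicial sets. Such conditions are first-order.

For $N\ge2$, glue two $N\times N$ grids along their boundaries, and colour the resulting sphere by the parities of the coordinates. Every coloured cycle projects to the boundary of a unit square and lies in one sheet, so it bounds exactly one square. Remove the interior of one square to obtain $K_N$, and call its boundary $c_N$.

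The complex $K_N$ is a disc. So $c_N$ is nullhomotopic but bounds no square, and $X(K_N)$ is not $2$-replete. Moreover, the only mod $2$ chain with boundary $c_N$ consists of all $2N^2-1$ squares.

Let $K$ be a nonprincipal ultraproduct of the $K_N$, and let $c$ be the cycle determined by the $c_N$. By Łoś's theorem, every coloured cycle other than $c$ bounds exactly one square, and $c$ is not the mod $2$ boundary of any finite set of squares. Hence $c$ is not nullhomotopic, and $X(K)$ is $2$-replete.

If finitely many finite laws axiomatised $2$-repleteness, then $X(K)$ would obey them. By Łoś's theorem again, so would some $X(K_N)$, a contradiction. ∎
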